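\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}_p}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\newcommand{\av}{-\hspace{-1.05em}\int}
\renewcommand{\epsilon}{\varepsilon}

\title{Logarithmic Sobolev and Talagrand Inequalities in Geodesic Spaces without Curvature Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for any Borel probability measure on a proper geodesic space the $q$--logarithmic Sobolev inequality is equivalent to a strong $p$--Talagrand inequality, in which the entropy is replaced by an explicit smaller functional of the density. No convexity, compactness, doubling or Poincar\'e hypothesis is needed, the constants depend only on $p$, and the functional is optimal up to a constant factor. We also characterize the classical quadratic Talagrand inequality, and show that the constant $p^{-p}$ of Balogh, Engoulatov, Hunziker and Maasalo is sharp. As an application, the measures $e^{-\beta d^p}$ satisfy these inequalities on every Carnot group.
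\end{abstract}

\section{Introduction}

\noindent The aim of this paper is to free the equivalence between logarithmic Sobolev and transport inequalities from all assumptions on the geometry of the measure. Let $p\ge2$ and $q\le 2$ be conjugate exponents. Balogh, Engoulatov, Hunziker and Maasalo \cite{BEHM} proved two implications in proper geodesic spaces. If the measure is doubling and supports a local Poincar\'e inequality, then the $q$--logarithmic Sobolev inequality implies the $p$--Talagrand inequality. If the space is compact and the entropy is weakly displacement convex, then the converse holds, with the constant multiplied by $p^{-p}$. Their work extends that of Otto and Villani \cite{OV}, Bobkov, Gentil and Ledoux \cite{BGL}, and Lott and Villani \cite{LV}.

The first implication is now known in full generality. So is the equivalence of the logarithmic Sobolev inequality with the hypercontractivity of the Hamilton--Jacobi semigroup; see Gozlan \cite{Go09} and Gozlan, Roberto and Samson \cite{GRS14}. The converse implication has a different status, since it is false without further hypotheses, as Cattiaux and Guillin \cite{CG} showed. Under a lower curvature bound the Talagrand inequality can be weakened to a concentration inequality. This is due to Milman \cite{Mi} on manifolds, and to Gozlan, Roberto and Samson \cite{GRS11} and Wu and Zhang \cite{WZ} in metric spaces, where some form of displacement convexity is still assumed. Without convexity one recovers a logarithmic Sobolev inequality restricted to semiconvex functions \cite{GRS14}.

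We show that the obstruction disappears once the Talagrand inequality is given its optimal right--hand side. For a probability density $h$ we consider the strong $p$--Talagrand inequality
\[
W_p(h\mu,\mu)^p\le \frac1K\int_X
\frac{(1+|h-1|)\,\log^p(1+|h-1|)}{\log^{p-1}\big(e+|h-1|/\|h-1\|_{1}\big)}\,d\mu ,
\]
denoted by $p$-ST. The integral is at most a constant times the entropy of $h$, and can be much smaller. Write $q$-LSI, $p$-T, $q$-P and HC($p$) for the logarithmic Sobolev, Talagrand, Poincar\'e and hypercontractive inequalities. Write $p$-RC for a relative concentration property of sets. For every measure on every proper geodesic space we have
\begin{equation}\label{diagram}
\begin{array}{ccccc}
\text{HC}(p)&\Longleftrightarrow& q\text{-LSI}&\Longleftrightarrow& p\text{-ST}\\[2pt]
&&\Downarrow&&\Downarrow\\[2pt]
p\text{-RC and }q\text{-P}&\Longleftrightarrow& \text{restricted }q\text{-LSI}&\Longleftrightarrow& p\text{-T and }q\text{-P},
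\end{array}
\end{equation}
with constants depending only on $p$. The upper left equivalence is taken from \cite{GRS14}. The upper right one is our main result. It strengthens the conclusion of the first implication of \cite{BEHM}, at the cost of a factor depending on $p$, and it makes that implication reversible with no hypothesis. It extends to all $1<p<\infty$ if $q$-LSI is written in its Orlicz form. In the lower row, $q$-LSI is tested only on functions with values in $[1,2]$ and on exponentials of distance functions. For $p=2$ this row characterizes the Talagrand inequality itself; such a criterion was found on the real line by Gozlan \cite{Go12}.

Section~\ref{s-prel} collects notation and three auxiliary estimates. In Section~\ref{s-main} we prove the main equivalence and the optimality of the functional. Section~\ref{s-t} deals with the lower row of \eqref{diagram} and the sharpness of $p^{-p}$. In Section~\ref{s-d} we give a pointwise criterion for $q$-LSI over doubling spaces. It yields a converse for the classical Talagrand inequality that applies in sub--Riemannian geometry. The auxiliary estimates are proved in Section~\ref{s-proofs}, and the last section contains applications and questions.

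\section{Preliminaries, transport of densities}\label{s-prel}

Throughout, $(X,d)$ is a proper geodesic space, $\mu$ is a Borel probability measure, $1<p<\infty$ and $1/p+1/q=1$. A \emph{density} is a function $h\ge0$ with $\int h\,d\mu=1$. We write
\[
\bar f=\int_X f\,d\mu,\qquad \Ent_\mu(f)=\int_X f\log (f/\bar f)\,d\mu,\qquad S^r=\{x:d(x,S)\le r\}.
\]
Test functions are bounded and Lipschitz; unbounded ones are recovered by truncation.

Except in Section~\ref{s-d} and in the examples, $c$ and $C$ denote positive constants depending only on $p$. Two conditions are \emph{quantitatively equivalent} if each of them with constant $K$ implies the other with constant $cK$. All our conditions are normalized so that replacing $d$ by $K^{1/p}d$ reduces them to the case $K=1$.

\subsection{Metric gradient and Hamilton--Jacobi semigroup}

The metric gradient and subgradient of $f$ are
\[
|\nabla f|(x)=\limsup_{y\to x}\frac{|f(x)-f(y)|}{d(x,y)},\qquad
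|\nabla^- f|(x)=\limsup_{y\to x}\frac{[f(x)-f(y)]_+}{d(x,y)} .
\]
For a test function $f$ put $Q_0f=f$ and
\[
Q_tf(x)=\inf_{y\in X}\Big[f(y)+\frac{d(x,y)^p}{p\,t^{p-1}}\Big],\qquad t>0.
\]
The function $(x,t)\mapsto Q_tf(x)$ is Lipschitz \cite{BEHM}. By \cite[Section 1.2]{GRS14} or \cite{AGS}, for every $x$ and almost every $t>0$,
\begin{equation}\label{HJ}
\frac{\partial}{\partial t}Q_tf(x)+\frac1q|\nabla Q_tf|^q(x)\le0 .
\end{equation}
Points that nearly attain the infimum tend to $x$ as $t\to0$, so Young's inequality gives
\begin{equation}\label{HJ0}
0\le \frac{f-Q_tf}{t}\le\frac{\mathrm{Lip}(f)^q}{q},\qquad
\limsup_{t\to0^+}\frac{f-Q_tf}{t}\le\frac{|\nabla^-f|^q}{q}.
\end{equation}

\subsection{Wasserstein distance and three auxiliary estimates}

As in \cite{BEHM}, $W_p(\nu,\mu)^p$ is the infimum of $\iint \frac1p d(x,y)^p\,d\pi$ over the couplings $\pi$ of $\nu$ and $\mu$. By Kantorovich duality \cite[Chapter 5]{Vi}, it is also the supremum of $\int Q_1f\,d\nu-\int f\,d\mu$ over test functions.

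A \emph{weight} is a Borel function $w\ge1$ with $\int w\,d\mu\le2$. For a weight $w$ and any $a\in\R$ we have $|\bar f-a|^q\le\int|f-a|^qw\,d\mu$, and hence
\begin{equation}\label{center}
\int_X|f-\bar f|^qw\,d\mu\le C\int_X|f-a|^qw\,d\mu .
\end{equation}

The following theorem is proved in Section~\ref{s-proofs}. Part (i) is Maz'ya's truncation argument \cite{Ma}. Part (ii) is a weighted form of the known bound of $W_p$ by a dual Sobolev norm; see \cite{Le}. Part (iii) is the step that allows us to handle unbounded densities.

\begin{thm}\label{tools}
\begin{enumerate}
\item[(i)] Let $w$ be a weight. Suppose that $\int_Aw\,d\mu\le M\int|\nabla^-F|^q\,d\mu$ whenever a Lipschitz function $F\colon X\to[0,1]$ equals one of the values $0,1$ on $A$ and the other on a set of measure at least $1/2$. Then $\int|f-\bar f|^qw\,d\mu\le CM\int|\nabla^-f|^q\,d\mu$ for all test functions $f$.

\item[(ii)] Let $w$ be a weight such that $\int|f-\bar f|^qw\,d\mu\le\int|\nabla f|^q\,d\mu$ for all test functions $f$. Then every density $h$ satisfies
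\[
W_p(h\mu,\mu)^p\le p^{p-1}\int_X|h-1|^pw^{1-p}\,d\mu .
\]

\item[(iii)] Let $h$ be a density. For $k\ge1$ put $E_k=\{2^k<h\le2^{k+1}\}$ and $m_k=\int_{E_k}(h-1)\,d\mu$. Suppose that the numbers $r_k>0$ satisfy
\begin{equation}\label{hall}
\mu(S^{r_k})\ge\min\{1/2,\,4^k\mu(S)\}\qquad\text{for all compact }S\subset E_k .
\end{equation}
Then there is a function $0\le g\le4$ with $\int g\,d\mu=\sum_k m_k$ such that the density $\tilde h=1+(h-1)\one_{\{h\le2\}}+g$ satisfies $W_p(h\mu,\tilde h\mu)^p\le\sum_k m_kr_k^p$.
\end{enumerate}
\end{thm}

\section{Logarithmic Sobolev inequalities and the strong Talagrand inequality}\label{s-main}

\subsection{Logarithmic Sobolev inequality and hypercontractivity}

\begin{defn}
Let $K>0$. For $q\le2$, the \emph{$q$--logarithmic Sobolev inequality} $q$-LSI$(K)$ states that for all test functions $f$
\begin{equation}\label{lsi}
\Ent_\mu(|f|^q)\le(q-1)\Big(\frac qK\Big)^{q-1}\int_X|\nabla^-f|^q\,d\mu .
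\end{equation}
For any $q>1$, its \emph{Orlicz form} $q$-OP$(K)$ states that
\begin{equation}\label{op}
\int_X|f-\bar f|^qw\,d\mu\le K^{1-q}\int_X|\nabla^-f|^q\,d\mu
\end{equation}
for all test functions $f$ and all $w\ge1$ with $\int e^w\,d\mu\le5$. Such $w$ are called \emph{admissible}. The \emph{$q$--Poincar\'e inequality} $q$-P$(K)$ is \eqref{op} for $w=1$.
\end{defn}

Admissible functions are weights, by Jensen's inequality. The equivalence of \eqref{lsi} with an Orlicz inequality is due to Bobkov and G\"otze \cite{BG} and Bobkov and Zegarlinski \cite{BZ}. We include the argument below because of the one--sided gradient.

By \cite[Section 1.3]{GRS14}, $q$-LSI$(K)$ holds if and only if
\begin{equation}\label{hc}
\|e^{Q_tf}\|_{(a+K^{q-1}t)^{p-1}}\le\|e^f\|_{a^{p-1}}
\end{equation}
for all bounded continuous $f$ and all $a,t>0$.

\subsection{The strong Talagrand inequality}

Let $\Theta(u)=(1+u)\log^p(1+u)$. For a density $h\neq1$ put $u=|h-1|$, $\delta=\int u\,d\mu\le2$ and
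\[
\D(h)=\int_X\frac{\Theta(u)}{\log^{p-1}(e+u/\delta)}\,d\mu ,
\]
and let $\D(1)=0$. The denominator is reminiscent of Talagrand's $L^1$--$L^2$ inequality \cite{Ta94}.

\begin{defn}
The \emph{strong $p$--Talagrand inequality} $p$-ST$(K)$ states that $W_p(h\mu,\mu)^p\le\D(h)/K$ for all densities $h$. For $p\ge2$, the \emph{$p$--Talagrand inequality} $p$-T$(K)$ states that $W_p(h\mu,\mu)^p\le\Ent_\mu(h)/K$ for all densities $h$.
\end{defn}

We have $\Theta(u)\le Cu^p$ for all $u\ge0$, and $\Theta(u)\ge cu^p$ for $u\le1$. Since $\delta\le2$,
\begin{equation}\label{Dent}
\D(h)\le C\int_{\{u\le1\}}u^p\,d\mu+C\int_{\{u>1\}}u\log(1+u)\,d\mu .
\end{equation}
For $p\ge2$ the right--hand side is at most $C\int(h\log h-h+1)\,d\mu=C\Ent_\mu(h)$. Thus $p$-ST$(K)$ implies $p$-T$(cK)$.

There is a gain in two regimes. If $h=1+\epsilon v$ with $v$ bounded, then $\D(h)$ has order $\epsilon^p$, while the entropy has order $\epsilon^2$. If $h=1-2s+2\cdot\one_S$ with $s=\mu(S)$ small, then $\D(h)$ has order $s/\log^{p-1}(1/s)$, while the entropy has order $s$.

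\subsection{The main equivalence}

\begin{thm}\label{main}
Let $\mu$ be any Borel probability measure on a proper geodesic space.
\begin{enumerate}
\item[(i)] For every $1<p<\infty$, the inequalities $q$-OP and $p$-ST are quantitatively equivalent.
\item[(ii)] For $p\ge2$, they are also quantitatively equivalent to $q$-LSI and to the hypercontractivity \eqref{hc}.
\end{enumerate}
\end{thm}

\begin{proof}
We shall use the increasing function $\varphi(s)=s\log(e+1/s)$, with $\varphi(0)=0$.

\emph{From $q$-OP to $p$-ST.} For later use we assume only the weaker inequality
\begin{equation}\label{op2}
\int_X|f-\bar f|^qw\,d\mu\le\int_X|\nabla f|^q\,d\mu\qquad\text{for all admissible }w .
\end{equation}
Let $S$ be compact with $\mu(S)>0$ and $\mu(S^r)\le1/2$. Take $f=(1-d(\cdot,S)/r)_+$ and $w=\log(e+\one_S/\mu(S))$. Then $f-\bar f\ge1/2$ on $S$, and $|\nabla f|\le r^{-1}\one_{S^r}$. It follows that every compact set $S$ satisfies
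\begin{equation}\label{expand}
\mu(S^r)\ge\min\{1/2,\,(r/2)^q\varphi(\mu(S))\}.
\end{equation}

Fix a density $h\ne1$ and put $\ell=\log(e+1/\delta)$. We claim that \eqref{hall} holds with
\[
r_k=Ck(k+\ell)^{-1/q}.
\]
Let $S\subset E_k$ be compact, with $s=\mu(S)>0$. Since $u\ge2^{k-1}$ on $E_k$ and $\int(h-1)_+\,d\mu=\delta/2$, we have $s\le2^{-k}\delta$. Let $n$ be the least nonnegative integer such that $n=k$ or $4^ns\ge1/2$. For $0\le j<n$ put
\[
\tau_j=2\cdot4^{1/q}\log^{-1/q}(e+4^{-j}/s).
\]
Enlarge $S$ successively by $\tau_0,\dots,\tau_{n-1}$. By \eqref{expand} and the monotonicity of $\varphi$, after $j\le n$ enlargements the measure is at least $\min\{1/2,4^js\}$. So it suffices to show that $\sum_j\tau_j\le r_k$.

From $4^{n-1}s<1/2$ we get $4^{-j}/s\ge2^{n-j}$. Hence $\sum_j\tau_j\le C\sum_{i=1}^ki^{-1/q}\le Ck^{1/p}$, which is enough when $\ell\le2k$. When $\ell>2k$, we use instead
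\[
\log(e+4^{-j}/s)\ge\log(e+2^{-k}/\delta)\ge\ell-k\ge(k+\ell)/3 .
\]
This proves the claim.

Let $g$ and $\tilde h$ be given by Theorem~\ref{tools} (iii). On $E_k$ we have $\Theta(u)\ge ck^pu$ and $\log(e+u/\delta)\le2(k+\ell)$. Therefore
\begin{equation}\label{first}
W_p(h\mu,\tilde h\mu)^p\le C\sum_km_kk^p(k+\ell)^{1-p}\le C\D(h).
\end{equation}
The function $w=\log(e+(u+g)/\delta)$ is admissible, because $\int g\,d\mu\le\delta/2$. By Theorem~\ref{tools} (ii),
\[
W_p(\tilde h\mu,\mu)^p\le C\int_{\{h\le2\}}u^pw^{1-p}\,d\mu+C\int_Xg^pw^{1-p}\,d\mu .
\]
The first integral is at most $C\D(h)$. Since $t/\log(e+t/\delta)$ increases in $t$ and $g\le4$, we have $g/w\le4/\ell$. So the second integral is at most $C\ell^{1-p}\sum_km_k$. As $k+\ell\le2k\ell$, this is at most $C\D(h)$ by \eqref{first}. The triangle inequality for $W_p$ now gives $p$-ST$(c)$.

\smallskip
\emph{From $p$-ST to $q$-OP.} Let $K=1$. Let $v\neq0$ be bounded with $\bar v=0$, and put
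\[
N(v)=\int_X|v|^p\log^{1-p}\big(e+|v|/\|v\|_1\big)\,d\mu .
\]
For small $t>0$ the function $h=1+tv$ is a density, and $\D(h)\le Ct^pN(v)$. For any test function $F$ it follows that
\[
\int_XQ_tF\,(1+tv)\,d\mu-\int_XF\,d\mu\le t^{1-p}W_p(h\mu,\mu)^p\le CtN(v).
\]
Divide by $t$ and let $t\to0$. By \eqref{HJ0} and Fatou's lemma, $\int Fv\,d\mu\le\frac1q\|\nabla^-F\|_q^q+CN(v)$. Optimizing over multiples of $F$, we obtain
\begin{equation}\label{lin}
\int_XFv\,d\mu\le C\,\|\nabla^-F\|_q\,N(v)^{1/p}.
\end{equation}

Now let $F$ equal one of the values $0,1$ on $A$ and the other on $B$, where $\mu(A)>0$ and $\mu(B)\ge1/2$. Choose $v=\pm(\one_A/\mu(A)-\one_B/\mu(B))$ so that $\int Fv\,d\mu=1$. Then $\|v\|_1=2$ and $N(v)\le C\varphi(\mu(A))^{1-p}$. Hence \eqref{lin} gives $\varphi(\mu(A))\le C\|\nabla^-F\|_q^q$. If $w$ is admissible, Jensen's inequality shows that
\[
\int_Aw\,d\mu\le\mu(A)\log\frac5{\mu(A)}\le C\varphi(\mu(A)).
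\]
Theorem~\ref{tools} (i) yields $q$-OP$(c)$. This proves (i).

\smallskip
\emph{From $q$-LSI to $p$-ST.} Let $K=1$, let $w$ be admissible, and let $f$ have median $0$. For $F=f_+$ or $F=f_-$, put $\psi=\log(1+e^w/10)$ on $\{F>0\}$ and $\psi=-\infty$ elsewhere. Then $\int e^\psi\,d\mu\le1$, and $\psi\ge cw$ on $\{F>0\}$. By the variational formula for the entropy,
\[
c\int_XF^qw\,d\mu\le\Ent_\mu(F^q)\le C\int_X|\nabla f|^q\,d\mu .
\]
With \eqref{center}, this is \eqref{op2} up to a constant. We have seen that \eqref{op2} implies $p$-ST.

\smallskip
\emph{From $q$-OP to $q$-LSI.} Let $q\le2$ and $\|f\|_q=1$. The function $w=\log(e+|f|^q)$ is admissible. For $t\ge0$ we have
\[
t^q\log t^q-t^q+1\le C|t-1|^q\log(e+t^q).
\]
Moreover $\big||f|-1\big|\le|f-\bar f|+\|f-\bar f\|_q$. Hence $\Ent_\mu(|f|^q)\le C\int|f-\bar f|^qw\,d\mu$, and (ii) follows.
\end{proof}

\subsection{Optimality of the functional}

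Let $\gamma_p$ be the probability measure on $\R$ with density proportional to $e^{-|x|^p}$. It satisfies $q$-OP, by the implication (b)$\Rightarrow$(a) of Theorem~\ref{doubling} below. For a density $h$ on $X$, let $h^*$ be the nondecreasing function on $\R$ whose distribution under $\gamma_p$ equals that of $h$ under $\mu$.

\begin{thm}\label{optimal}
For every $1<p<\infty$ and every density $h$,
\[
c\,\D(h)\le W_p(h^*\gamma_p,\gamma_p)^p\le C\,\D(h).
\]
\end{thm}

Consequently, any functional of the distribution of $h$ which can replace $\D$ in the implication from $q$-OP to $p$-ST dominates a constant multiple of $\D$. Moreover, for $p\ge2$ the inequality $q$-LSI$(K)$ is quantitatively equivalent to the comparison
\[
W_p(h\mu,\mu)\le K^{-1/p}\,W_p(h^*\gamma_p,\gamma_p)\qquad\text{for all densities }h .
\]

\begin{proof}
The upper bound is Theorem~\ref{main} for $\gamma_p$. For the lower bound write $W=W_p(h^*\gamma_p,\gamma_p)$, and define $x(s)$ for $0<s<1$ by $\gamma_p([x(s),\infty))=s$. For $x\ge0$ the tail $\gamma_p([x,\infty))$ is comparable to $(1+x)^{1-p}e^{-x^p}$. It follows that
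\begin{equation}\label{quant}
|x'(s)|=|x'(1-s)|\ge\frac{c}{s\log^{1/q}(e/s)},\qquad 0<s<1 .
\end{equation}
Put $\eta(s)=h^*(x(s))$, which is nonincreasing, and
\[
u=|\eta-1|,\qquad \Lambda(s)=\int_0^s\eta\ \ge s,\qquad L(s)=\log\frac{e}{\min\{s,1-s\}} .
\]
The monotone coupling is optimal, and it sends $x(s)$ to $x(\Lambda(s))$. Thus
\[
pW^p=\int_0^1|x(s)-x(\Lambda(s))|^p\,\eta(s)\,ds .
\]
If $\eta(s)\ge1$, then $\Lambda(s)\ge s\eta(s)$, and \eqref{quant} gives $x(s)-x(\Lambda(s))\ge cL(s)^{-1/q}\log\eta(s)$. Hence $\int_{\{\eta\ge1\}}\Theta(u)L^{1-p}\,ds\le CW^p$.

To treat the set $\{\eta<1\}$, let $0<t<1/2$ and put $a(t)=(1-\eta(1-2t))_+$. The point $x(1-t)$ is the image of $x(1-T)$, where $T\ge t$ is defined by $\int_{1-T}^1\eta=t$. Either $T\ge2t$ or $t\le T\eta(1-2t)$. In both cases $T\ge t(1+a(t))$. By \eqref{quant}, the distance between the two points is at least $c\,a(t)\log^{-1/q}(e/t)$. Integrate its $p$-th power in $t$ and substitute $s=1-2t$. Together with the previous estimate this gives
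\begin{equation}\label{J}
\int_0^1\Theta(u)L^{1-p}\,ds\le CW^p .
\end{equation}

The concave function $\Lambda(s)-s$ vanishes at $0$ and $1$ and has maximum $\delta/2$. Since $|x'|\ge c$,
\[
c\,\delta\le\int_0^1(\Lambda(s)-s)|x'(s)|\,ds=W_1(h^*\gamma_p,\gamma_p)\le CW .
\]
Where $u\ge\delta e^{L/(2p)}$, the integrand of $\D(h)$ is at most $C\Theta(u)L^{1-p}$. Elsewhere it is at most $C\delta^pe^{L/2}$. As $e^{L/2}$ is integrable on $(0,1)$, the last two displays give $\D(h)\le CW^p$.
\end{proof}

\section{The classical Talagrand inequality}\label{s-t}

In this section $p\ge2$. For $f=e^{g/q}$ the inequality \eqref{lsi} reads
\begin{equation}\label{explsi}
\Ent_\mu(e^g)\le\frac{K^{1-q}}p\int_X|\nabla^-g|^qe^g\,d\mu .
\end{equation}
By a \emph{distance function} we mean a function $g=\lambda\,d(\cdot,B)$, where $\lambda>0$ and $B\ne\emptyset$ is closed with bounded complement. Since $X$ is geodesic, $|\nabla^-g|=\lambda\one_{X\setminus B}$.

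\subsection{Relative concentration and the restricted log--Sobolev inequality}

\begin{defn}
The \emph{restricted} $q$-LSI$(K)$ consists of \eqref{lsi} for Lipschitz functions $1\le f\le2$, together with \eqref{explsi} for distance functions. The \emph{relative concentration} property $p$-RC$(K)$ states that
\[
\mu(S)\le2e^{-Kr^p}\mu(S^r)\qquad\text{whenever $S$ is compact and }\mu(S^r)\le1/2 .
\]
\end{defn}

Since $\mu(S)\le\mu(S^r)$, the factor $2$ may be replaced by any $C$ at the cost of changing $K$ to $cK$.

\begin{thm}\label{classical}
Let $\mu$ be any Borel probability measure on a proper geodesic space, and let $p\ge2$.
\begin{enumerate}
\item[(i)] The inequality $p$-T$(K)$ implies \eqref{explsi} with constant $Kp^{-p}$ for all distance functions.
\item[(ii)] The following are quantitatively equivalent: {\rm(a)} $p$-T and $q$-P; {\rm(b)} the restricted $q$-LSI; {\rm(c)} $p$-RC and $q$-P.
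\item[(iii)] The inequality $p$-T is quantitatively equivalent to $p$-RC together with $p$-T for densities $h\le6$.
\end{enumerate}
\end{thm}

For $p=2$ the Talagrand inequality implies the Poincar\'e inequality, with a comparable constant \cite{OV,GRS14}. So (ii) says that \emph{the quadratic Talagrand inequality is equivalent to the Poincar\'e inequality together with relative Gaussian concentration}, with universal constants. The proof of (i) follows the derivation of restricted inequalities in \cite{GRS14}.

\begin{proof}
Let $g=\lambda d(\cdot,B)$ and $A=X\setminus B$. Let $\nu=h\mu$ with $h=e^g/\int e^g\,d\mu$. By Jensen's inequality, $H=\Ent_\mu(h)\le\int g\,d\nu-\int g\,d\mu$. Integrate the inequality $g(x)-g(y)\le\lambda\one_A(x)d(x,y)$ against an optimal coupling of $\nu$ and $\mu$. H\"older's inequality gives
\[
H\le\lambda\,\nu(A)^{1/q}(pH/K)^{1/p}.
\]
Thus $H\le(p/K)^{q-1}\lambda^q\nu(A)$, which is (i). From now on $K=1$.

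\smallskip
(a)$\Rightarrow$(b). For distance functions use (i). If $1\le f\le2$, then $\Ent_\mu(f^q)\le C\Var_\mu(f)\le C\int|f-\bar f|^q\,d\mu$, and $q$-P applies.

\smallskip
(b)$\Rightarrow$(c). For Lipschitz $F\colon X\to[0,1]$ we have
\[
\Ent_\mu((1+F)^q)\ge c\Var_\mu(F)\ge c\,\mu(F=0)\,\mu(F=1).
\]
So Theorem~\ref{tools} (i), with $w=1$, gives $q$-P$(c)$.

Let $S$ be compact with $\mu(S)>0$ and $\mu(S^r)\le1/2$. Put $A=\{d(\cdot,S)<r\}$ and $z=d(\cdot,X\setminus A)$, and let $\mu_A$ be $\mu$ conditioned on $A$. As $z$ vanishes on a set of measure at least $1/2$, the inequality $q$-P gives $\int z^q\,d\mu\le C\mu(A)$. Hence $\int z\,d\mu_A\le C$.

The formula $\Ent_\mu(G)=\inf_{t>0}\int(G\log(G/t)-G+t)\,d\mu$ has a nonnegative integrand. It shows that $\mu(A)\Ent_{\mu_A}(G)\le\Ent_\mu(G)$. Therefore
\[
\Ent_{\mu_A}(e^{\lambda z})\le C\lambda^q\int e^{\lambda z}\,d\mu_A ,\qquad \lambda>0 .
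\]
As in Herbst's argument, this says that $\lambda^{-1}\log\int e^{\lambda z}\,d\mu_A$ has derivative at most $C\lambda^{q-2}$. So $\int e^{\lambda z}\,d\mu_A\le\exp(C\lambda+C\lambda^q)$. Since $z\ge r$ on $S$, Chebyshev's inequality and optimization in $\lambda$ yield $\mu(S)\le Ce^{-cr^p}\mu(A)$.

\smallskip
(c)$\Rightarrow$(a). By $p$-RC$(1)$, condition \eqref{hall} holds with $r_k^p=3k$. Theorem~\ref{tools} (iii) gives a density $\tilde h\le6$ with
\begin{equation}\label{reduce}
W_p(h\mu,\tilde h\mu)^p+\int_X(\tilde h-1)^2\,d\mu
\le C\sum_kkm_k+C\int_{\{h\le2\}}(h-1)^2\,d\mu\le C\Ent_\mu(h).
\end{equation}
By Theorem~\ref{tools} (ii) with $w=1$, we have $W_p(\tilde h\mu,\mu)^p\le C\int(\tilde h-1)^2\,d\mu$. This proves $p$-T$(c)$, and (ii) follows.

\smallskip
Since $\Ent_\mu(\tilde h)\le\int(\tilde h-1)^2\,d\mu$, the estimate \eqref{reduce} also proves the sufficiency in (iii). Conversely, assume $p$-T$(1)$, and let $s=\mu(S)>0$ and $a=\mu(S^r)\le1/2$. The density $h=1-2a+(2a/s)\one_S$ has entropy at most $3a\log(3a/s)$. Any coupling of $h\mu$ and $\mu$ carries mass at least $a$ from $S$ to the complement of $S^r$. Hence $r^p/p\le3\log(3a/s)$, which gives $p$-RC$(c)$.
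\end{proof}

\begin{rem}
For $p>2$, the inequality $p$-T does not imply $q$-P.
\end{rem}

\begin{proof}
Let $E\subset[0,1]$ be a self--similar Cantor set of dimension $2/p$, and let $\chi$ be its Cantor function. The homeomorphism $T(x)=x+\chi(x)$ onto $[0,2]$ satisfies $|T(x)-T(y)|^p\le C|x-y|^2$. Lebesgue measure on $[0,1]$ satisfies $2$-T, so its image $\mu$ under $T$ satisfies $p$-T. The compact set $T(E)$ has length $1$ and $\mu$--measure $0$. Thus $f(y)=|T(E)\cap[0,y]|$ is Lipschitz and is not $\mu$--a.e.\ constant, but $|\nabla f|=0$ holds $\mu$--a.e.
\end{proof}

\subsection{The optimal constant under displacement convexity}

\begin{thm}\label{sharp}
For every $p\ge2$, the factor $p^{-p}$ cannot be increased in Theorem~\ref{classical} (i). Nor can it be increased in the implication of \cite{BEHM} from $p$-T$(K)$ to $q$-LSI$(Kp^{-p})$ on compact spaces with weakly displacement convex entropy.
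\end{thm}

\begin{proof}
Let $\mu_n$ be the probability measure on $[0,1]$ with density proportional to $e^{-nx}$. It is log--concave, so its entropy is displacement convex.

Take the distance function $g(x)=(n+\sqrt n)x$. The normalized density $e^g/\int e^g\,d\mu_n$ has entropy $n+O(\sqrt n)$. So \eqref{explsi} forces $K\le(1+o(1))\,np^{1-p}$. It remains to show that $\mu_n$ satisfies $p$-T with constant $(1-o(1))\,np$. We adapt Talagrand's computation for the exponential measure \cite{Ta96}.

By approximation, let $h$ be a smooth positive density. Let $x\mapsto x+v(x)$ be the increasing map carrying $\mu_n$ to $h\mu_n$, so that $v(0)=v(1)=0$ and $|v|\le1$. A change of variables and an integration by parts give
\[
\Ent_{\mu_n}(h)=\int\big(nv-\log(1+v')\big)\,d\mu_n=\int\big(v'-\log(1+v')\big)\,d\mu_n\ge\int\theta(|v'|)\,d\mu_n ,
\]
where $\theta(a)=a-\log(1+a)$. Fix $0<\epsilon<1$ and put $\psi(t)=(1-\epsilon)(\sqrt{t^2+\epsilon^2}-\epsilon)$. For $|t|\le1$,
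\[
|\psi'(t)|\le1-\epsilon,\qquad \psi'(t)^2\le C_\epsilon\psi(t),\qquad \psi(t)\ge\frac{1-\epsilon}{1+2\epsilon}\,|t|^p .
\]
For $a\ge0$ and $0\le b\le1-\epsilon$ we have $ab-\theta(a)\le-b-\log(1-b)\le b^2/(2\epsilon)$. Therefore
\[
n\int\psi(v)\,d\mu_n=\int\psi'(v)v'\,d\mu_n\le\Ent_{\mu_n}(h)+C_\epsilon'\int\psi(v)\,d\mu_n .
\]
For $n>C_\epsilon'$ this gives $p$-T with constant $p(n-C_\epsilon')(1-\epsilon)/(1+2\epsilon)$. Let $n\to\infty$ and then $\epsilon\to0$.
\end{proof}

\section{Logarithmic Sobolev inequalities over doubling spaces}\label{s-d}

Let $m$ be a doubling measure on $X$, not necessarily finite, which supports a $(1,q)$--Poincar\'e inequality for upper gradients. Recall that $|\nabla^-f|$ is an upper gradient of a Lipschitz function $f$. Since $X$ is geodesic, by \cite[Sections 5 and 9]{HK} there are $\sigma>1$ and $N$ such that every ball $B$ of radius $r$ satisfies
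\begin{equation}\label{sob}
\Big(\av_B|f-f_B|^{q\sigma}\,dm\Big)^{1/\sigma}\le Cr^q\av_B|\nabla^-f|^q\,dm ,
\end{equation}
and $m(B)\le C(r/r')^Nm(B')$ for every ball $B'$ of radius $r'\le r$ centered in $B$. Here $f_B$ is the $m$--average of $f$ over $B$.

Fix $o\in X$, and put $|x|=1+d(o,x)$ and $\rho(x)=|x|^{1-p}$, so that $\rho^{-q}=|x|^p$. We consider probability measures $\mu=e^{-V}m$ such that, for some $b$,
\begin{equation}\label{tame}
|V(x)-V(y)|\le b\qquad\text{whenever }d(x,y)\le\rho(x).
\end{equation}
This holds if $V$ is locally Lipschitz and $|\nabla V|\le C|x|^{p-1}$. In this section constants may depend on the space and on $V$.

\begin{thm}\label{doubling}
Let $\mu=e^{-V}m$ be as above.
\begin{enumerate}
\item[(i)] For $1<p<\infty$ the following are equivalent.
\begin{enumerate}
\item[(a)] The measure $\mu$ satisfies $q$-OP with some constant. For $p\ge2$, this means that it satisfies $q$-LSI.
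\item[(b)] There is $M\ge1$ such that for every $x$ outside a bounded set one can find $y$ with $d(x,y)\le M\rho(x)$ and $V(y)\le V(x)-1$.
\end{enumerate}
\item[(ii)] Let $p\ge2$ and $\kappa\ge0$. Suppose that every $x$ is joined to $o$ by a geodesic $(x_t)_{t\in[0,1]}$ along which
\[
V(x_t)\le(1-t)V(x)+\kappa t\,d(o,x)^p/p+b .
\]
If $p$-T$(K)$ holds with $K>\kappa$, then $q$-LSI holds with some constant.
\end{enumerate}
\end{thm}

Part (ii) parallels the converse of Otto and Villani \cite{OV}, but asks nothing of the curvature of $X$. In the proof of (i) we pass through a $U$--bound in the sense of Hebisch and Zegarlinski \cite{HZ}. We obtain it by a covering argument, in place of their estimate on the Laplacian of the distance.

\begin{proof}
Chaining \eqref{tame} along geodesics shows that $|V(x)|\le C|x|^p$. Together with doubling, \eqref{tame} also gives
\begin{equation}\label{ball}
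\log\frac1{\mu(B(x,\rho(x)))}\le V(x)+C\log|x|+C\le C|x|^p .
\end{equation}

(b)$\Rightarrow$(a). By the $5r$--covering lemma, there are balls $B_i=B(x_i,\rho_i)$, with $\rho_i=\rho(x_i)$, which cover $X$ and are such that the balls $\frac15B_i$ are disjoint. The balls $B_i$ have bounded overlap.

Fix an integer $n$ and put $B_i^*=3nMB_i$. Constants $C$ below do not depend on $n$. There is $R_n$ such that the following holds for all $i$ with $|x_i|\ge R_n$. On $B_i^*$ we have $\rho_i/2\le\rho\le2\rho_i$, and the oscillation of $V$ is at most $C_n$. Applying (b) $n$ times, we find $y_i$ with $d(x_i,y_i)\le2nM\rho_i$ and $V(y_i)\le V(x_i)-n$. Then $V\le V(x_i)-n+b$ on $B_i'=B(y_i,\rho_i/2)\subset B_i^*$. By doubling, $m(B_i)\le Cn^Nm(B_i')$, and each point lies in at most $Cn^N$ of these balls $B_i^*$.

Comparing $f$ on $B_i$ and on $B_i'$ with $f_{B_i^*}$, we deduce from \eqref{sob} that
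\[
\av_{B_i}|f|^q\,dm\le C\av_{B_i'}|f|^q\,dm+C_n\rho_i^q\av_{B_i^*}|\nabla^-f|^q\,dm .
\]
Multiplication by $m(B_i)e^{-V(x_i)}\rho_i^{-q}$ gives
\[
\int_{B_i}|f|^q|x|^p\,d\mu\le Cn^Ne^{-n}\int_{B_i^*}|f|^q|x|^p\,d\mu+C_n\int_{B_i^*}|\nabla^-f|^q\,d\mu .
\]
Sum over these $i$, and fix $n$ so large that the resulting factor $Cn^{2N}e^{-n}$ is at most $1/2$. With $B_o=B(o,R_n)$, we obtain for compactly supported $f$
\begin{equation}\label{U}
\int_X|f|^q|x|^p\,d\mu\le C\int_X|\nabla^-f|^q\,d\mu+C\int_{B_o}|f|^q\,d\mu .
\end{equation}
By cutting off and using Fatou's lemma, \eqref{U} extends to all test functions. Subtract a constant from $f$ so that $f_{B_o}=0$. Since $V$ is bounded on $B_o$, the last term of \eqref{U} can then be dropped, by \eqref{sob}.

Let $w$ be admissible, and put $w_i=(w+\log\mu(B_i))_+$. Then $\int_{B_i}e^{w_i}\,d\mu\le6\mu(B_i)$. So every power of $w_i$ has a $\mu$--average over $B_i$ that is bounded uniformly in $i$. By \eqref{ball}, $w\le C|x|^p+w_i$ on $B_i$. H\"older's inequality, \eqref{tame} and \eqref{sob} now give
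\[
\int_{B_i}|f|^qw\,d\mu\le C\int_{B_i}\big(|f|^q|x|^p+|\nabla^-f|^q\big)\,d\mu .
\]
Summing over $i$ and using \eqref{U} and \eqref{center}, we obtain (a).

\smallskip
(a)$\Rightarrow$(b). Apply $p$-ST and \eqref{Dent} to $\mu$ conditioned on $B(x,1)$. Half of the mass must reach a fixed ball, so $\mu(B(x,1))\le e^{-c|x|^p}$ for large $|x|$. By \eqref{expand}, there is then $A\ge1$, independent of $x$, such that
\[
\mu(S^{A\rho(x)})\ge2\mu(S)\qquad\text{whenever $S$ is compact and }S^{A\rho(x)}\subset B(x,1).
\]
Fix an integer $k\ge1$, and let $|x|$ be so large that $(k+1)A\rho(x)<1$. The closed ball of radius $(k+1)A\rho(x)$ about $x$ then has $\mu$--measure at least $2^ke^{-b-V(x)}m(B(x,\rho(x)))$. If $V>V(x)-1$ on this ball, its measure is at most $Ck^Ne^{1-V(x)}m(B(x,\rho(x)))$. These bounds are incompatible for a large $k$ independent of $x$. This proves (i).

\smallskip
For (ii), apply $p$-T$(K)$ to $\mu$ conditioned on $B(x,\rho(x))$. As $|x|\to\infty$, the transport cost is at least $(1-o(1))\,d(o,x)^p/p$. By \eqref{ball},
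\[
V(x)\ge(K-o(1))\,d(o,x)^p/p .
\]
Hence $V(x_t)\le V(x)-ct|x|^p+b$ for large $|x|$. The choice $t=M|x|^{-p}$, with $M$ large, verifies (b).
\end{proof}

\section{Proofs of the auxiliary estimates}\label{s-proofs}

\begin{proof}[Proof of Theorem~\ref{tools} (i)]
We may assume that $0$ is a median of $f$. For $j\in\mathbb Z$, truncate $f$ between the levels $2^{j-1}$ and $2^j$, and map the range increasingly and affinely onto $[0,1]$. The resulting function equals $1$ on $\{f\ge2^j\}$ and $0$ on $\{f\le0\}$. Its subgradient vanishes outside $\{2^{j-1}<f\le2^j\}$. Therefore
\[
2^{(j-1)q}\int_{\{f\ge2^j\}}w\,d\mu\le M\int_{\{2^{j-1}<f\le2^j\}}|\nabla^-f|^q\,d\mu .
\]
Summing over $j$ gives $\int f_+^qw\,d\mu\le4^qM\int|\nabla^-f|^q\,d\mu$. Truncation between $-2^j$ and $-2^{j-1}$ gives the same bound for $f_-$. We conclude by \eqref{center}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tools} (ii)]
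Let $f$ be a test function. Put
\[
h_t=1+\big(1-(1-t)^p\big)(h-1)\ge(1-t)^p,\qquad \phi(t)=\int_XQ_tf\,h_t\,d\mu ,
\]
for $0\le t\le1$. Write $I^p=\int|h-1|^pw^{1-p}\,d\mu$ and $G_t=\|\nabla Q_tf\|_q$. Since $h-1$ has mean zero, H\"older's inequality and the hypothesis give $\int Q_tf\,(h-1)\,d\mu\le IG_t$. The function $\phi$ is Lipschitz. By \eqref{HJ}, Fubini's theorem and Young's inequality, for almost every $t$,
\[
\phi'(t)\le p(1-t)^{p-1}IG_t-\frac{(1-t)^p}qG_t^q\le p^{p-1}I^p .
\]
Thus $\int Q_1f\,h\,d\mu-\int f\,d\mu\le p^{p-1}I^p$, and the claim follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tools} (iii)]
We use Strassen's theorem \cite[Theorem 11]{St}. Let $\alpha$ and $\beta$ be finite Borel measures of equal mass on two Polish spaces, and let $R$ be a closed relation between the spaces. If $\alpha(S)\le\beta(R(S))$ for all compact $S$, then $\alpha$ and $\beta$ have a coupling concentrated on $R$.

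Put $\alpha_k=(h-1)\one_{E_k}\mu$ and $b_k=\max\{2^{1-k},2m_k\}$. For compact $S\subset E_k$, condition \eqref{hall} gives
\[
\alpha_k(S)\le\min\{m_k,\,2^{k+1}\mu(S)\}\le b_k\min\{1/2,\,4^k\mu(S)\}\le b_k\,\mu(S^{r_k}).
\]
By inner regularity, $\alpha_k(S)\le b_k\mu(S^{r_k})$ for all compact $S$. Add to $\alpha_k$ an isolated point of mass $b_k-m_k$, related to every point of $X$. Apply Strassen's theorem with $\beta=b_k\mu$ and the relation $d(x,y)\le r_k$, and then discard the extra point. We obtain a transport of $\alpha_k$, over distances at most $r_k$, onto a measure $g_k\mu$ with $0\le g_k\le b_k$.

Let $g=\sum_kg_k$. Since $\sum_km_k\le1$, we have $g\le\sum_kb_k\le4$. Performing all these transports, and leaving the remaining mass in place, carries $h\mu$ to $\tilde h\mu$ at a cost of at most $\sum_km_kr_k^p$.
\end{proof}

\section{Applications, comments and questions}

Every Carnot group, with its Carnot--Carath\'eodory distance and Haar measure, is doubling and supports a $(1,1)$--Poincar\'e inequality \cite{Je,HK}. By Pansu's theorem, the metric subgradient of a Lipschitz function agrees almost everywhere with the length of its horizontal gradient. Theorem~\ref{doubling} (i) therefore answers, within the class \eqref{tame}, the question in \cite{BEHM} of characterizing the measures on such spaces that satisfy a logarithmic Sobolev inequality.

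The potential $V=\beta d(o,\cdot)^p+\mathrm{const}$ satisfies \eqref{tame}. Moving along a geodesic towards $o$ verifies condition (b). Hence, \emph{for all $\beta>0$ and $p\ge2$, the measure}
\[
\mu_p=Z^{-1}e^{-\beta d(o,x)^p}m
\]
\emph{satisfies $q$-LSI, $p$-ST, $p$-T and \eqref{hc} on every Carnot group}. The same holds on every space considered in Section~\ref{s-d}, and for $1<p<2$ the measure satisfies $q$-OP and $p$-ST. The logarithmic Sobolev inequality for $\mu_p$ was known on Heisenberg and H--type groups \cite{HZ,IP}, and the application in \cite{BEHM} concerns the first Heisenberg group. For heat kernel measures on all Carnot groups, the case $q=2$ was recently settled by Baudoin and Yang \cite{BY}. Theorem~\ref{main} turns their result into the strong Talagrand inequality for those measures.

The two rows of \eqref{diagram} already differ for a natural measure on the first Heisenberg group. In exponential coordinates, let $\mathcal N(z,t)=(|z|^4+16t^2)^{1/4}$ be the Kaplan norm, and let $\mu$ have density proportional to $e^{-\mathcal N^2}$. The quadratic logarithmic Sobolev inequality fails for $\mu$ \cite{HZ}, while the Poincar\'e inequality holds \cite{In,Qi}. We claim that $\mu$ satisfies $2$-T. By Theorem~\ref{classical}, it suffices to verify $2$-RC for large $r$.

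If $\mu(S^r)\le1/2$ and $r$ is large, then $\mathcal N\ge cr$ on $S$. Let $X_1,X_2,T$ be the standard left invariant fields. The differential of $\mathcal N$ does not vanish on the compact set $\{\mathcal N=1\}$. So at each point $x$ of this set, one of the six fields $Y=\pm X_1,\pm X_2,\pm T$ satisfies
\[
\mathcal N(x\exp(\tau Y))^2\le1-c\tau,\qquad 0\le\tau\le\tau_0,
\]
with uniform $c,\tau_0>0$. Now dilate, and fix a small $\epsilon>0$. At each point of $S$, right multiplication by one of the six elements $\exp(\pm\epsilon rX_j)$, $\exp(\pm\epsilon^2r^2T)$ decreases $\mathcal N^2$ by at least $cr^2$. These translations preserve Haar measure and move points by at most $r$. Hence $\mu(S)\le6e^{-cr^2}\mu(S^r)$, as required.

Three questions remain open here. We have not determined the best constants in Theorem~\ref{main}. For $p>2$, Theorem~\ref{classical} (iii) reduces $p$-T to bounded densities, but we have no explicit description of the bounded case. Finally, it would be desirable to have a geometric criterion like that of Theorem~\ref{doubling} for potentials that oscillate faster than \eqref{tame} allows.

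\end{document}
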